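\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\PGL}{\mathbf{PGL}}
\newcommand{\MM}{\mathbf M}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\cB}{\mathcal B}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fh}{\mathfrak h}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newcommand{\pf}[1]{\medskip\noindent{\bf #1.}\ }
\newcommand{\fin}{\hfill$\square$\medskip}

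\begin{document}

\begin{center}
{\LARGE The stable prime ideals of rings of\\[4pt] Hilbert quasi-modular forms.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip

\noindent{\footnotesize{\bf Abstract.} Pellarin proved that, in the ring of Hilbert quasi-modular forms for $\QQ(\sqrt5)$, a differentially stable prime ideal containing a nonzero modular form contains a fixed cusp form. He suggested that the hypothesis on modular forms is unnecessary (the Ramanujan property). We determine all prime ideals stable under any nonzero space of constant vector fields, for every totally real field of degree at least $2$ and every level. The Ramanujan property holds exactly when the vector fields do not come from a proper subfield, and then every nonzero stable prime contains every cusp form. One partial derivative is enough.}

\section{Introduction.}

An ideal of a commutative ring is {\em stable} under a family of derivations if each of them maps it into itself. The following terminology is that of Pellarin \cite{P1}.

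\medskip

\noindent{\bf Definition.} A differential ring has the {\em Ramanujan property} if its nonzero stable prime ideals have a nonzero element $\kappa$ in common.

\medskip

The model is $\CC[E_2,E_4,E_6]$ with the derivation $q\,d/dq$ and $\kappa=E_4^3-E_6^2$. Its stable primes are listed in \cite{P2}. A property of this kind for $\CC[q,E_2,E_4,E_6]$ underlies Nesterenko's multiplicity estimate, and hence the algebraic independence of $\pi$, $e^\pi$ and $\Gamma(1/4)$ \cite{N}.

Let $K$ be a totally real field of degree $n\geq2$, and let $\Gamma\subset\SL_2(K)$ be commensurable with $\SL_2(\mathcal O_K)$. The quasi-modular forms for $\Gamma$, of all weights in $\ZZ^n$, span a ring $\cY=\cY(\Gamma)$. It carries the derivations
\[\cD=\{D_1,\ldots,D_n\},\qquad D_i=\partial/\partial z_i.\]
For $K=\QQ(\sqrt5)$ and $\Gamma=\SL_2(\mathcal O_K)$, Pellarin showed that a $\cD$-stable prime {\em which contains a nonzero modular form} contains Gundlach's cusp form $\chi_{15}$ \cite[Th\'eor\`eme 3]{P1}. He proposed that this ring has the Ramanujan property. Our first result removes the extra hypothesis and the restriction on the field, and uses only one derivation.

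\begin{Theorem}\label{t1}
Every nonzero prime ideal of $\cY$ which is stable under $D_1$ contains all cusp forms. In particular $(\cY,\cD)$ has the Ramanujan property, and $\kappa$ can be any nonzero cusp form.
\end{Theorem}

One can say exactly which derivations and which $\kappa$ work. Identify $K\otimes\CC$ with $\CC^n$ by the embeddings of $K$, and put $D_v=\sum v_iD_i$. Throughout, $V$ is a nonzero linear subspace of $\CC^n$, and {\em $V$-stable} means stable under all $D_v$ with $v\in V$. We call $V$ {\em primitive} if there is no inclusion
\[V\subset\lambda\cdot(K_0\otimes\CC),\qquad K_0\subsetneq K\mbox{ a subfield},\quad\lambda\in(\CC^\times)^n.\]
Thus $D_1$ spans a primitive line and $D_1+\cdots+D_n$ does not. Let $\cS$ be the span of the cusp forms of all weights and of all their derivatives. We shall see that it is an ideal.

\begin{Theorem}\label{t2}
The intersection of the nonzero $V$-stable primes of $\cY$ is $\cS$ if $V$ is primitive, and $(0)$ otherwise.
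\end{Theorem}

This follows from a list of all $V$-stable primes, for every $V$ (Theorem \ref{t5}). Here is the list for $\cD$. Let $\cY_+$ be the span of the forms of nonzero weight. In \S\ref{s:cusps} we attach to each cusp $\fc$ of $\Gamma$ an integer $w\in\{1,2\}$ and a constant term homomorphism
\[\pi_\fc:\cY\longrightarrow R_\fc=\CC[T^w,T^{-w},X_1,\ldots,X_n].\]

\begin{Theorem}\label{t3}
The $\cD$-stable primes of $\cY$ are, without repetition, $(0)$, $\cY_+$ and the inverse images under the $\pi_\fc$ of the ideals
\[(X_i:i\notin I),\qquad (X_i:i\notin I)+\Big(T^w-a\prod_{i\in I}X_i^w\Big),\]
where $I\subset\{1,\ldots,n\}$ and $a\in\CC^\times$.
\end{Theorem}

So there is one minimal nonzero stable prime for each cusp. Pellarin's ring has one cusp, with $w=2$. Besides $(0)$ and $\cY_+$, its list consists of four ideals and four one-parameter families.

Nesterenko's method also requires the variable $q$. Put $q_j=e^{2\pi{\rm i}\,{\rm Tr}(\nu_jz)}$, where $\nu_1,\ldots,\nu_n$ is a basis of $K$ over $\QQ$. We may adjoin these, and indeed arbitrary meromorphic functions on $\CC^n$.

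\begin{Theorem}\label{t4}
Let $V$ be primitive and let $L\supset\CC$ be a $V$-stable field of meromorphic functions on $\CC^n$. Every nonzero $V$-stable prime of $\cY\otimes_\CC L$ contains $\cS$. In particular
\[(\cY[z_1,\ldots,z_n,q_1,\ldots,q_n],\cD)\quad\mbox{and}\quad(\cY[z_1,q_1,\ldots,q_n],D_1)\]
have the Ramanujan property, with $\kappa=q_1\cdots q_nf$ for any nonzero cusp form $f$.
\end{Theorem}

The closest work since \cite{P1} is that of Fonseca \cite[\S15]{Fo}. He proves that every leaf of the higher Ramanujan foliation is Zariski dense in the Siegel case, and states the Hilbert--Blumenthal analogue. For the full set $\cD$ and the group considered there, the existence of some $\kappa$ can be deduced from that analogue. We use his description of the derivations as invariant vector fields on a complex group. Our Proposition \ref{p1} belongs with the Ax--Schanuel theorems with derivatives \cite{MPT,BCFN}, and its proof adapts the argument of Bl\'azquez-Sanz, Casale, Freitag and Nagloo \cite[Theorem A]{BCFN}. For $V=\CC^n$, Proposition \ref{p2} is a strong minimality statement of the kind proved in \cite{FS,BCFN,PS}.

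What is added here is the treatment of arbitrary $V$, with the exact criterion, and of the whole spectrum of $\cY$. This ring is not finitely generated \cite{P1}, and the nonzero primes of Theorem \ref{t3} all lie outside the moduli space on which the foliation is defined.

\subsection{Plan of the article.}

Section \ref{s2} divides the primes of $\cY$ into those coming from a cusp and those defining a subvariety of a smooth affine variety of dimension $3n$. Section \ref{s3} finds the stable primes of each kind and proves Theorems \ref{t1}--\ref{t3}. Section \ref{s4} treats coefficients in an arbitrary differential field and proves Theorem \ref{t4}. The appendix proves a structure lemma.

\section{Quasi-modular forms.}\label{s2}

We use multi-index notation, with $(k)_j=\prod_ik_i(k_i+1)\cdots(k_i+j_i-1)$, and $e_1,\ldots,e_n$ is the standard basis of $\ZZ^n$. Let $\cH$ be the upper half-plane. A holomorphic function $F$ on $\cH^n$ is {\em quasi-modular of weight $k\in\ZZ^n$} if there are holomorphic functions $F_j$ ($j\in\NN^n$), almost all zero, such that
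\begin{equation}\label{def}
F(\gamma z)=(cz+d)^k\sum_jF_j(z)\Big(\frac{c}{cz+d}\Big)^j\qquad\mbox{for all }\gamma=\sm abcd\in\Gamma.
\end{equation}
Let $M=\bigoplus M_k$ be the subring of modular forms. We recall some classical facts \cite[Ch.~I]{Fr}, \cite[Ch.~I]{vdG}. One has $M_0=\CC$, and $M_k=0$ for $k\neq0$ unless all $k_i\geq1$. Modular forms of non-parallel weight are cusp forms. A holomorphic function which is modular of some weight for the upper triangular elements of $\Gamma$ has a Fourier series indexed by $0$ and totally positive elements (Koecher's principle).

\subsection{Lifting to the group.}

Let $G=\SL_2(\CC)^n$, let $B$ be its lower triangular subgroup, and put $u(z)=\sm1z01$. The open set $\Omega=\{g\in G:g\cdot0\in\cH^n\}$ has coordinates $(z,x,t)\in\cH^n\times\CC^n\times(\CC^\times)^n$, given by $g=u(z)\sm t0{-xt}{1/t}$. Left translation by $\gamma\in\SL_2(\RR)^n$ is
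\begin{equation}\label{act}
(z,x,t)\longmapsto\big(\gamma z,\ (cz+d)^2x-c(cz+d),\ t/(cz+d)\big).
\end{equation}

\begin{Lemma}\label{l:lift}
The map $F\mapsto\tilde F=t^k\sum_jF_j(z)x^j$ identifies $\cY$ with the ring of $\Gamma$-invariants in ${\rm Hol}(\cH^n)[x,t^{\pm1}]$. Its inverse is restriction to $u(\cH^n)$.
\end{Lemma}

\pf{Proof} The point $\gamma^{-1}u(\gamma z)$ has coordinates $(z,c/(cz+d),cz+d)$. For fixed $z$ these points are Zariski dense in the $(x,t)$-space, because $\Gamma$ is Zariski dense in $G$. So an element of ${\rm Hol}(\cH^n)[x,t^{\pm1}]$ is determined by its restriction to $\Gamma u(\cH^n)$. Equation (\ref{def}) says that this restriction of $\tilde F$ is $\Gamma$-invariant and extends $F$. Finally, (\ref{act}) preserves the degree in $t$.\fin

The left-invariant vector fields on $\Omega$ have the basis
\[D_i=t_i^2(\partial_{z_i}+x_it_i\partial_{t_i}-x_i^2\partial_{x_i}),\qquad t_i\partial_{t_i},\qquad\delta_i=t_i^{-2}\partial_{x_i}.\]
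They all act on $\cY$. The flow of $D_v$ is $g\mapsto gu(\tau v)$, so the two meanings of $D_i$ agree. The common kernel of the $\delta_i$ is $M$. For $0\neq f\in M_k$, $k\neq0$, put $f^{[j]}=D^jf/(j!\,(k)_j)$. By induction on $j$,
\begin{equation}\label{der}
\widetilde{f^{[j]}}=t^{k+2j}\sum_{a+b=j}\frac{\partial^af(z)}{a!\,(k)_a}\,\frac{x^b}{b!}.
\end{equation}
Hence $\delta_if^{[j]}=f^{[j-e_i]}$, read as $0$ if $j_i=0$. The next lemma goes back to Shimura \cite{Sh}. A proof is in the appendix.

\begin{Lemma}\label{l:span}
The ring $\cY$ is spanned by $1$ and the forms $f^{[j]}$.
\end{Lemma}

In particular $\cY_+$ is a $\cD$-stable maximal ideal.

\subsection{The cusps.}\label{s:cusps}

For each cusp $\fc\in\Gamma\backslash\mathbb P^1(K)$ fix $\sigma\in\SL_2(K)$ such that $\sigma\infty$ represents $\fc$. The function $g\mapsto\tilde F(\sigma g)$ belongs to $\cY(\sigma^{-1}\Gamma\sigma)$. By (\ref{act}), Koecher's principle applies to its coefficients. Replacing each of them by its constant Fourier term therefore defines a ring homomorphism $\pi_\fc:\cY\to\CC[x,t^{\pm1}]$, which commutes with the $D_i$. Put $T=t_1\cdots t_n$ and $X_i=t_i^2x_i$. Then
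\begin{equation}\label{bd}
D_iT=X_iT,\qquad D_iX_i=X_i^2,\qquad D_iX_j=0\quad(j\neq i).
\end{equation}
If $f$ is a cusp form, $\pi_\fc(f^{[j]})=0$. If $f$ has parallel weight $l$ and constant term $a_\fc(f)$, then (\ref{der}) gives
\[\pi_\fc(f^{[j]})=a_\fc(f)\,T^lX^j/j!.\]
By Lemma \ref{l:span}, it follows that
\begin{equation}\label{S}
\cS=\bigcap_\fc\ker\pi_\fc.
\end{equation}

Set $w=2$ if the stabilizer of $\sigma\infty$ in $\Gamma$ has an element whose eigenvalues have norm $-1$, and $w=1$ otherwise. Then $a_\fc(f)=0$ unless $w\mid l$, so $\pi_\fc(\cY)\subset\CC[T^w,X]\subset R_\fc$. For each $l\geq3$ divisible by $w$, the Eisenstein series $E_{\fc,l}$ of parallel weight $l$ has constant term $1$ at $\fc$ and $0$ at the other cusps.

\begin{Lemma}\label{l:rad}
A prime ideal $\fP$ of $\cY$ which contains all cusp forms contains $\cS$.
\end{Lemma}

\pf{Proof} Let $f$ be a nonzero cusp form. The Rankin--Cohen bracket
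\[\sum_{a+b=2j}(-1)^{|a|}f^{[a]}f^{[b]}\]
lies in $\cS$ and is killed by every $\delta_i$. So it is a cusp form. In each term other than $\pm(f^{[j]})^2$, one of $a,b$ precedes $j$ in the lexicographic well-ordering of $\NN^n$. Induction gives $f^{[j]}\in\fP$.\fin

\begin{Lemma}\label{l:cusp}
Every prime $\fP\neq\cY_+$ containing $\cS$ is $\pi_\fc^{-1}(\mathfrak Q)$ for a unique cusp $\fc$ and a unique prime $\mathfrak Q$ of $R_\fc$. All pairs $(\fc,\mathfrak Q)$ occur, and $\fP$ is $V$-stable if and only if $\mathfrak Q$ is.
\end{Lemma}

\pf{Proof} By (\ref{S}), $\cY/\cS$ is a subring of $\prod_\fc\CC[T^w,X]$. The derivatives of $E_{\fc,l}$ show that it contains $T^l\CC[X]$ in the factor $\fc$ whenever $l\geq3$ and $w\mid l$. Put $E_\fc=E_{\fc,4}$. We obtain
\[\cY_+^7\subset\cS+\sum_\fc E_\fc\cY,\qquad E_\fc E_{\fc'}\in\cS\quad(\fc\neq\fc'),\qquad(\cY/\cS)[1/E_\fc]=R_\fc.\]
By the first two formulas $\fP$ omits exactly one $E_\fc$. The third is an identity of differential rings, and gives the rest.\fin

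\subsection{Inverting a cusp form.}

The group $\Gamma$ has a neat normal subgroup $\Gamma'$ of finite index. The following lemma allows us to pass to it.

\begin{Lemma}\label{l:level}
Every $V$-stable prime $\fP$ of $\cY(\Gamma)$ lies under a $V$-stable prime of $\cY(\Gamma')$. The same holds after tensoring with a field on which $V$ acts by commuting derivations.
\end{Lemma}

\pf{Proof} The smaller ring is the ring of invariants of $\Gamma/\Gamma'$, so the extension is integral. Take a prime $\fP'$ over $\fP$. The elements which lie in $\fP'$ together with all their iterated $V$-derivatives form a stable ideal over $\fP$. It is prime, being the kernel of the Taylor homomorphism to a power series ring over the quotient by $\fP'$.\fin

Suppose now that $\Gamma$ is neat, and put $\cX=\Gamma\backslash\cH^n$. For a nonzero cusp form $f$, let $\cX_f\subset\cX$ and $\cB_f\subset\Gamma\backslash\Omega$ be the open sets where $f(z)\neq0$. The weight $k$ of $f$ need not be parallel.

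\begin{Lemma}\label{l:aff}
The variety $\cX_f$ is affine. The ring $\cY[1/f]$ is the coordinate ring of a smooth irreducible affine variety over $\cX_f$, of dimension $3n$, whose complex manifold is $\cB_f$.
\end{Lemma}

\pf{Proof} We use the following facts from \cite[Ch.~III--IV]{AMRT} and \cite{Mu}. The variety $\cX$ has a smooth projective toroidal compactification $\overline\cX$, with boundary divisor $\Delta$. The factors $c_iz_i+d_i$ define line bundles $\omega_i$ on $\overline\cX$. One has $M_k=H^0(\overline\cX,\omega^k)$, and cusp forms vanish along $\Delta$. Finally, $\overline\cX$ can be chosen to be a normalized blow-up of the Baily--Borel compactification along an ideal supported at the cusps. So $\omega^{(N,\ldots,N)}(-\Delta')$ is ample for some $N$ and some divisor $\Delta'$ supported on $\Delta$.

Each $\omega_i$ is nef. Indeed, near a cusp $\overline\cX$ is the quotient of an open subset of a toric variety by a freely acting group of units, and $\omega_i$ is the flat bundle given by a character of that group. So it has degree zero on curves in $\Delta$. On any other curve, the Petersson metric has local weight $-\log{\rm Im}\,z_i$. This is subharmonic and tends to $-\infty$ at the points of $\Delta$, so the degree is nonnegative.

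All $k_i$ are positive, so $\omega^{mk}(-\Delta')$ is ample for large $m$. Also for large $m$, the form $f^m$ is a section of it with zero set exactly $\overline\cX\setminus\cX_f$. Hence $\cX_f$ is affine, and
\[M[1/f]=\bigoplus_{k'\in\ZZ^n}H^0(\cX_f,\omega^{k'})\]
is the coordinate ring of the torus bundle $\Gamma\backslash\{(z,t):f(z)\neq0\}$.

The elements
\[\frac{D_if}{k_if}=t_i^2\Big(x_i+\frac{\partial_{z_i}f}{k_if}\Big)\]
are affine coordinates on the fibres of $(z,x,t)\mapsto(z,t)$. Expand an element of $\cY[1/f]$ as a polynomial in them. By Taylor's formula for the $\delta_i$, its coefficients lie in $M[1/f]$. So $\cY[1/f]$ is a polynomial ring over $M[1/f]$ in these $n$ elements.\fin

The left-invariant vector fields are derivations of $\cY[1/f]$. Therefore the form $g^{-1}dg$ is algebraic on $\cB_f$.

\section{Differentially stable ideals.}\label{s3}

In \S\S\ref{s:mono}--\ref{s:inv} the group $\Gamma$ is neat. We work in an $m$-fold product, although $m>1$ is needed only in Section \ref{s4}. Put $J=\{1,\ldots,n\}\times\{1,\ldots,m\}$. The group $G^m=\SL_2(\CC)^J$ has the $\QQ$-structure with rational points $\SL_2(K)^m$. The group ${\rm Gal}(\Qb/\QQ)$ acts on $J$ through the embeddings of $K$.

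\subsection{Monodromy.}\label{s:mono}

We need two theorems on a polarizable integral variation of Hodge structure over a smooth quasi-projective variety. The identity component of the Zariski closure of its monodromy is semisimple, and the Hodge components of a flat global section are flat. See \cite[\S4.2]{De} and \cite[Theorems 7.22, 7.25]{Sc}.

Let $U$ be a smooth connected quasi-projective variety, and $U\to\cX^m$ a morphism whose $m$ components are nonconstant. Lift it to a map $(z_j):\tilde U\to\cH^J$ on the universal cover. Let $\Lambda\subset\Gamma^m$ be the monodromy group, and $\MM$ the identity component of its Zariski closure. It is defined over $\QQ$. Write $\fm$ for its Lie algebra, and write $j\sim j'$ if $z_{j'}=\alpha_{j'j}z_j$ on $\tilde U$ for some M\"obius transformation $\alpha_{j'j}$.

\begin{Lemma}\label{l:mono}
No $z_j$ is constant. Each $\alpha_{j'j}$ is given by a matrix in $\SL_2(\RR\cap\Qb)$, the relation $\sim$ is Galois invariant, and
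\[\MM=\{g\in G^m:\ g_{j'}=\alpha_{j'j}\,g_j\,\alpha_{j'j}^{-1}\mbox{ whenever }j\sim j'\}.\]
\end{Lemma}

\pf{Proof} After a finite cover, $\Lambda\subset\MM$. The standard representation on $(K^2)^m$ underlies a polarizable integral variation of weight one. Its complexification is a sum of rank two systems $\mathbb L_j$, whose Hodge lines are spanned by $(z_j,1)$ and $(\bar z_j,1)$. So $\MM$ is semisimple.

Suppose that a projection ${\rm pr}_{(i,r)}$ is trivial on $\MM$. Then the $r$-th component of $\Lambda$ is trivial. By the theorem on flat sections all $z_{(i',r)}$ are constant, contrary to the hypothesis. Hence ${\rm pr}_j\MM=\SL_2$ for all $j$. In particular ${\rm pr}_j\Lambda$ has no fixed point, and $z_j$ is nonconstant.

Write $j\approx j'$ if ${\rm pr}_j$ and ${\rm pr}_{j'}$ have the same kernel on $\fm$. This relation is Galois invariant. When it holds, ${\rm pr}_{j'}=\alpha\,{\rm pr}_j\,\alpha^{-1}$ on $\MM$ for a unique $\alpha\in\PGL_2(\Qb)$. Distinct kernels are distinct maximal ideals of the semisimple algebra $\fm$, so these equations define $\MM$.

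Such an $\alpha$ is a flat section of ${\rm Hom}(\mathbb L_j,\mathbb L_{j'})$, unique up to a scalar by Schur's lemma. Its Hodge components are flat, so it has a single Hodge type. As it is invertible, this type is $(0,0)$. Thus $z_{j'}=\alpha z_j$ and $\bar z_{j'}=\alpha\bar z_j$. It follows that $j\sim j'$, and that $\alpha$ is real and preserves $\cH$.

Conversely, if $z_{j'}=\alpha z_j$, then $\gamma_{j'}\alpha z_j=\alpha\gamma_jz_j$ for $\gamma\in\Lambda$. Hence $\gamma_{j'}=\pm\alpha\gamma_j\alpha^{-1}$, and $j\approx j'$.\fin

\subsection{Invariant subvarieties.}\label{s:inv}

Let $Z\subset\cB_f^m$ be an irreducible closed subvariety whose ideal is stable under the $D_v$, $v\in V$, acting diagonally. By Taylor's formula, $Z$ is preserved by the local flows $g\mapsto gu(v)$. Along these flows $z_{(i,r)}=g_{(i,r)}\cdot v_i$, a M\"obius function of $v_i$. Since $V\neq0$, Lemma \ref{l:mono} applies to the smooth locus of $Z$. Let $\tilde Z$ be its universal cover, immersed in $\Omega^m$.

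\begin{Proposition}\label{p1}
At every point $g$ of $\tilde Z$, the tangent space contains $\fm g$.
\end{Proposition}

\pf{Proof} There are countably many equations $z_{j'}=\alpha z_j$ with $\alpha\in\PGL_2(\Qb)$. By Baire's theorem and continuity, it suffices to treat a point $g_0$ at which only those hold that hold on all of $\tilde Z$.

Let $W\subset Z\times V$ be the Zariski closure of $\mathcal L=\{(g_0u(v),v)\}$, where $v$ runs over a small ball around $0$ in $V$. It is irreducible, and is preserved by the local flows $(g,v)\mapsto(gu(v'),v+v')$. Put $\Psi(g,v)=gu(-v)$. The form
\[\Theta=\Psi^{-1}d\Psi={\rm Ad}(u(v))(g^{-1}dg)-du(v)\,u(v)^{-1}\]
is algebraic on $\cB_f^m\times V$, and is invariant under these flows.

Let $W^\circ$ be the set of smooth points of $W$ at which $\Theta|_{TW}$ has maximal rank. It meets $\mathcal L$ and is preserved by the flows, so it contains $\mathcal L$. The morphism $p\mapsto\Theta(T_pW)$ from $W^\circ$ to a Grassmannian is constant on the Zariski dense set $\mathcal L$. So it has a constant value $\fh$. The equation $d\Theta+\frac12[\Theta,\Theta]=0$ shows that $\fh$ is a Lie subalgebra. Let $H\subset G^m$ be the corresponding connected Lie subgroup.

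Lift the universal cover of $W^\circ$ to $\Omega^m\times V$ through $(g_0,0)$. On it $\Psi$ takes values in $g_0H$. Since $\Psi(\gamma g,v)=\gamma\Psi(g,v)$, the monodromy group of $W^\circ$ lies in $g_0Hg_0^{-1}$. Let $\MM_W$ be the semisimple group attached to $W^\circ$ by Lemma \ref{l:mono}. The Lie algebras of $H$ and of its Zariski closure have the same derived algebra \cite[Corollary 7.9]{Bo}. Hence
\[\fm_W=[\fm_W,\fm_W]\subset{\rm Ad}(g_0)\fh.\]
The equations $z_{j'}=\alpha z_j$ which determine $\MM_W$ hold at $g_0$, hence on $\tilde Z$. So $\MM\subset\MM_W$, and $\fm g_0\subset g_0\fh$. Finally $W\subset Z\times V$ and the $D_v$ are tangent to $Z$. Evaluating $\Theta$ at $(g_0,0)$ therefore gives $g_0\fh\subset T_{g_0}\tilde Z$.\fin

\subsection{The list of stable primes.}

The group $\Gamma$ is again arbitrary. We define two families of ideals.

For a subfield $K_0\subset K$, put $G_0=\SL_2(K_0\otimes\CC)\subset G$ and $\Omega_0=\Omega\cap G_0$. Call a triple $(K_0,h,C)$ {\em admissible} if
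\begin{itemize}
\item $h\in\SL_2(\RR)^n$, and $hG_0h^{-1}$ is defined over $\QQ$;
\item $C\subset B$ is an irreducible closed subvariety, and $b\,u(V)\,b^{-1}\subset G_0$ for all $b\in C$.
\end{itemize}
For such a triple put
\[\fP(K_0,h,C)=\{F\in\cY:\tilde F=0\mbox{ on }h\Omega_0C\}.\]

Next let $\fc$ be a cusp and $I\subset\{1,\ldots,n\}$. In $R_\fc$, set $X_i=0$ for $i\notin I$ and invert $X_i$ for $i\in I$. The resulting ring is
\[R_{\fc,I}=\CC[S^{\pm1},y_i^{\pm1}:i\in I],\qquad S=\Big(T\Big/\prod_{i\in I}X_i\Big)^w,\quad y_i=-1/X_i.\]
Let $A_I$ be the subalgebra generated by $S^{\pm1}$ and by the linear forms in $y$ which vanish on the projection of $V$ to $\CC^I$. For a prime $\mathfrak q$ of $A_I$ containing none of the $y_i$, let $\fP[\fc,I,\mathfrak q]$ be the inverse image of $\mathfrak qR_{\fc,I}$ in $\cY$.

\begin{Theorem}\label{t5}
For any $V\neq0$, the $V$-stable primes of $\cY$ are $\cY_+$, the ideals $\fP[\fc,I,\mathfrak q]$, and the ideals $\fP(K_0,h,C)$ of admissible triples. The ideals $\cY_+$ and $\fP[\fc,I,\mathfrak q]$ are pairwise distinct.
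\end{Theorem}

\pf{Proof} {\bf (1)} {\em Primes containing $\cS$.} Apply Lemma \ref{l:cusp}, and sort the primes $\mathfrak Q$ of $R_\fc$ by the set $I=\{i:X_i\notin\mathfrak Q\}$. We must find the stable primes of $R_{\fc,I}$, that is, those of $\CC[S^{\pm1},y]$ containing no $y_i$. By (\ref{bd}), $D_v$ acts there as $\sum_{i\in I}v_i\partial/\partial y_i$. After a linear change of variables this ring is a polynomial ring over $A_I$, and the $D_v$ span its partial derivatives. By Taylor's formula its stable ideals are those extended from $A_I$.

\medskip

\noindent{\bf (2)} {\em Admissible triples give stable primes.} The ideal $\fP(K_0,h,C)$ is prime because the analytic space $\Omega_0\times C$ is irreducible. It is stable because $hg'bu(v)=hg'(bu(v)b^{-1})b$ lies in $h\Omega_0C$ for $g'\in\Omega_0$, $b\in C$ and small $v\in V$.

\medskip

\noindent{\bf (3)} {\em Primes not containing $\cS$.} Let $\fP$ be such a prime, $V$-stable. By Lemma \ref{l:rad} it omits a cusp form $f$, and by Lemma \ref{l:level} we may suppose $\Gamma$ neat. By Lemma \ref{l:aff}, $\fP$ consists of the forms vanishing on an invariant irreducible subvariety $Z\subset\cB_f$.

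Apply Lemma \ref{l:mono} with $m=1$. A Galois invariant equivalence relation on the embeddings of $K$ is agreement on some subfield $K_0$. Choose a representative in each class. If $i$ represents the class of $j$, put
\[h_j=\alpha_{ji},\qquad g'_j=g_i,\qquad b_j=g_i^{-1}h_j^{-1}g_j,\]
with $h_i=1$. Then $\MM=hG_0h^{-1}$. On $\tilde Z$ we have $g=hg'b$ with $g'\in\Omega_0$, and $b\in B$ because $z_j=h_jz_i$. Let $C$ be the Zariski closure of $b(\tilde Z)$. It is irreducible.

We claim that the entries of $b$ are algebraic over $\CC(Z)$. Write $b_j=\sm s0r{1/s}$, and let $(\eta_j,\theta_j)$ be the first row of $g_j^{-1}dg_j$. Differentiating $g_j=h_jg_ib_j$ gives
\[\theta_j=s^{-2}\theta_i,\qquad\eta_j=\eta_i+\frac rs\,\theta_i+\frac{ds}s.\]
The forms $\eta_j,\theta_j$ are algebraic, and $\theta_i=t_i^{-2}dz_i$ is not zero on $Z$. So $s^2$, and then $r/s$, are rational functions on $Z$. This proves the claim.

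Consequently $\dim C$ is the generic rank of $db$ on $\tilde Z$. The map $b$ is invariant under left translation by $\MM$, so Proposition \ref{p1} gives $\dim Z\geq\dim G_0+\dim C$. The immersion $(g',b):\tilde Z\to\Omega_0\times C$ therefore has an image with nonempty interior. Hence $\tilde F$ vanishes on $Z$ if and only if it vanishes on $h\Omega_0C$.

It remains to check admissibility. For $g\in\tilde Z$ and small $v\in V$, the relation $z_j=h_jz_i$ at $gu(v)$ reads
\[\frac{s^2v_j}{1+rsv_j}=v_i.\]
Either $v_i$ and $v_j$ both vanish on $V$, or $r=0$ and $v_i=s^2v_j$ on $V$. In both cases $b_ju(v_j)b_j^{-1}=u(v_i)$. So $bu(V)b^{-1}\subset G_0$ on $b(\tilde Z)$, hence on $C$.\fin

\subsection{Proof of Theorems \ref{t1}, \ref{t2} and \ref{t3}.}

Suppose $V$ primitive, and let $(K_0,h,C)$ be admissible. Take $b=\sm s0r{1/s}\in C$, where now $s\in(\CC^\times)^n$. The upper right entry of $bu(v)b^{-1}$ is $s^2v$, so $s^2V\subset K_0\otimes\CC$. Thus $K_0=K$ and $\fP(K_0,h,C)=(0)$. By Theorem \ref{t5}, every nonzero $V$-stable prime contains $\cS$. The ideals $\ker\pi_\fc$ are nonzero stable primes, so by (\ref{S}) the intersection is exactly $\cS$.

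This gives the first half of Theorem \ref{t2}, and Theorem \ref{t1} is the case $V=\CC e_1$. For $V=\CC^n$ we have $A_I=\CC[S^{\pm1}]$. Its primes are $(0)$ and the $(S-a)$, $a\in\CC^\times$, which gives Theorem \ref{t3}.

Suppose now that $V$ is not primitive. Choose $K_0\neq K$ and $s\in(\CC^\times)^n$ with $s^2V\subset K_0\otimes\CC$. Put $b=\sm s00{1/s}$ and $\cH_0=\cH^n\cap(K_0\otimes\CC)$. For each $\beta\in K$ the triple $(K_0,u(\beta),\{b\})$ is admissible. Call its ideal $\fP_\beta$.

A modular form $f$ lies in $\fP_\beta$ if and only if $f(\beta+z)$ vanishes on $\cH_0$. If $f$ has parallel weight $l$, this restriction is a modular form of parallel weight $[K:K_0]l$ for a subgroup of finite index of $\SL_2(\mathcal O_{K_0})$ independent of $l$. These restrictions lie in a space of dimension $O(l^{[K_0:\QQ]})$, whereas $\dim M_{(l,\ldots,l)}\gg l^n$ for large even $l$. So $\fP_\beta\neq(0)$.

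If $F$ lies in every $\fP_\beta$, then $\tilde F(u(z)b)$ vanishes on $K+\cH_0$. By density it vanishes on $\RR^n+\cH_0$, hence on $\cH^n$. Lemma \ref{l:lift}, applied to $g\mapsto\tilde F(gb)$, gives $F=0$. This completes Theorem \ref{t2}.\fin

\noindent{\bf Remark.} For primitive $V$, every nonzero $V$-stable ideal, prime or not, contains a power of each element of $\cS$. Indeed, the argument of Lemma \ref{l:level} shows that its minimal primes are stable.

\section{A more precise result.}\label{s4}

Let $L\supset\CC$ be any field with commuting $\CC$-derivations $\partial_v$, depending linearly on $v\in V$. Let $V$ act on $\cY\otimes_\CC L$ by $D_v\otimes1+1\otimes\partial_v$.

\begin{Proposition}\label{p2}
Let $V$ be primitive, and let $\mu$ be the number of coordinates $v_i$ which vanish identically on $V$. Let $\fP$ be a nonzero $V$-stable prime of $\cY\otimes L$ not containing $\cS$. Then $(\cY\otimes L)/\fP$ has transcendence degree $d\leq2\mu$ over $L$.
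\end{Proposition}

In particular $\fP$ is maximal if $\mu=0$. The use of many solutions at once, in step (2) below, follows an idea of Freitag and Scanlon \cite{FS}.

\pf{Proof} By Lemmas \ref{l:rad} and \ref{l:level}, we may suppose $\Gamma$ neat and regard $\fP$ as a prime of $A\otimes L$, where $A=\cY[1/f]$ for a cusp form $f$. Since $\fP\neq(0)$, we have $d<3n$.

\medskip

\noindent{\bf (1)} From a $\CC$-basis $(a_\alpha)$ of $A$ extract an $L$-basis $(a_\beta)$ of $(A\otimes L)/\fP$, and write $a_\alpha\equiv\sum_\beta c_{\alpha\beta}a_\beta$. The field $L_0=\CC(c_{\alpha\beta})$ is the smallest field of definition of $\fP$. It is finitely generated over $\CC$, because the ideal $\fP$ is finitely generated. Differentiating the congruences shows that $\partial_vL_0\subset L_0$.

Choose a smooth affine variety $\Sigma$ with function field $L_0$ on which the $\partial_v$ are regular. Then $\fP$ defines an irreducible subvariety $\cZ\subset\Sigma\times\cB_f$, tangent to the fields $\partial_v+D_v$. It dominates $\Sigma$, with relative dimension $d$. Let $\cZ^\circ$ be the dense open set where $\cZ\to\Sigma$ is smooth. The local flows preserve $\cZ^\circ$ and send fibres to fibres.

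\medskip

\noindent{\bf (2)} We show that $z$ is locally constant on the fibres of $\cZ^\circ\to\Sigma$. Otherwise it takes uncountably many values on one fibre. Fix $m>\dim\Sigma$. We can then find $g_1,\ldots,g_m\in\Omega$ over this fibre such that the countable fields $\Qb(z(g_r))$ are pairwise distinct.

Let $Z\subset\cB_f^m$ be the Zariski closure of the germ $(g_1u(v),\ldots,g_mu(v))$, $v\in V$. It is irreducible and invariant, and its smooth locus contains the germ. The germ lies in the image of the $m$-fold fibre product of $\cZ^\circ$ over $\Sigma$. So
\[\dim Z\leq\dim\Sigma+md<3nm.\]
By Proposition \ref{p1}, $\MM\neq G^m$. Hence two distinct indices satisfy $(i,r)\sim(i',r')$.

By Theorem \ref{t2}, each projection $Z\to\cB_f$ is dominant, so $r\neq r'$. By Galois invariance every index with second entry $r$ is equivalent to one with second entry $r'$, and conversely. The $\alpha_{j'j}$ have algebraic entries, so $\Qb(z(g_r))=\Qb(z(g_{r'}))$. This is a contradiction.

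\medskip

\noindent{\bf (3)} Let $g\xi$ be tangent to a fibre of $\cZ^\circ$. By (2), $\xi\in{\rm Lie}\,B$. Applying the flows, $u(-v)\xi u(v)\in{\rm Lie}\,B$ for all small $v\in V$. If $\xi_i=\sm a0b{-a}$, this says that $2av_i-bv_i^2=0$. So $\xi_i=0$ unless $v_i$ vanishes on $V$, and $d\leq2\mu$.\fin

\pf{Proof of Theorem \ref{t4}} Suppose that a nonzero stable prime does not contain $\cS$, and keep the notation above. By (2), the closure $\Sigma'$ of the image of $\cZ$ in $\Sigma\times\cX_f$ has the same dimension as $\Sigma$. Shrink $\Sigma$ so that $\Sigma'\to\Sigma$ is finite \'etale and $\cZ^\circ\to\Sigma$ is onto. The inclusion $L_0\subset L$ defines a holomorphic map $\psi$ to $\Sigma$ from the complement of a proper analytic subset of $\CC^n$. It carries the constant field $v$ to $\partial_v$.

Take a point $a$ of this complement, a point $(\psi(a),g)\in\cZ^\circ$, and $v\in V$ with some $v_i\neq0$. The map $\tau\mapsto\psi(a+\tau v)$ is defined outside a closed discrete set $N\subset\CC$. Near $0$ it lifts to the curve $(\psi(a+\tau v),gu(\tau v))$ in $\cZ^\circ$, and hence to $\Sigma'$. The latter lift continues to the universal cover of $\CC\setminus N$. Project it to $\cX$ and lift it to $\cH^n$. Its $i$-th coordinate equals $g_i\cdot(\tau v_i)$ near $0$, hence everywhere. So a nonconstant M\"obius function maps $\CC\setminus N$ into $\cH$, which is impossible. This proves the first assertion.

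The kernel of the multiplication map from $\cY\otimes L$ to the meromorphic functions on $\cH^n$ is a stable prime containing no nonzero cusp form, so it is zero. The two rings of the theorem are therefore $\cY\otimes R$, with $R=\CC[z,q]$ or $R=\CC[z_1,q]$.

Let $\fP$ be a nonzero stable prime of $\cY\otimes R$. If $\fP\cap R=(0)$, the first assertion with $L={\rm Frac}\,R$ gives $f\in\fP$. Otherwise $\fP$ contains a nonzero exponential polynomial. Distinct monomials in $q$ have distinct eigenvalues under $D_1$. So a suitable polynomial in the given derivations turns this element into a monomial in $q$, and $q_1\cdots q_n\in\fP$.\fin

\section{Appendix.}

\noindent{\bf Proof of Lemma \ref{l:span}.} Let $F$ have weight $k$. We use induction on the total degree $s$ of $\tilde F$ in $x$. If $s=0$, then $F$ is modular. Let $s>0$. By (\ref{act}), $F_j\in M_{k-2j}$ when $|j|=s$. If all the nonzero forms among these have nonzero weight, then (\ref{der}) shows that
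\[F-\sum_{|j|=s}j!\,F_j^{[j]}\]
has smaller degree, and we are done.

Otherwise $k=2j$ for some $j$ with $|j|=s$, and $F_j$ is a nonzero constant. Choose $i$ with $j_i>0$. Then $\delta^{j-e_i}\tilde F$ has weight $2e_i$ and degree one in $x$. For $l\neq i$, its coefficient of $x_l$ lies in $M_{2e_i-2e_l}=0$. So it is a nonzero multiple of an element $\tilde E=t_i^2(E(z)+x_i)$. Now
\[D_i\tilde E-\tilde E^2=t_i^4(\partial_{z_i}E-E^2)\]
lies in $M_{4e_i}$, which is zero because $n\geq2$. Thus $\partial_{z_i}E=E^2$.

The constant Fourier term of $E$ is therefore zero. If $E\neq0$, take a nonzero Fourier coefficient $a_\nu$ with ${\rm Tr}\,\nu$ minimal. The equation gives $\nu_ia_\nu=0$, although $\nu$ is totally positive. So $E=0$. But $\tilde E\neq0$, which contradicts Lemma \ref{l:lift}.\fin

\end{document}
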